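# Sharp false discovery rate bounds for LinDA without the mode condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** LinDA removes the compositional bias of a centered log-ratio regression by subtracting the mode of the estimated coefficients. Its false discovery rate (FDR) guarantee assumes that the population mode lies exactly at the null value, which fails whenever all effects have the same sign. Here we analyze the unmodified procedure without that assumption. For equal variances and every proportion $\gamma<1/2$ of differential taxa, we determine the worst-case asymptotic FDR exactly. It equals the nominal level $q$ if and only if $\gamma$ is at most an explicit constant, about $4.1\%$ when $q=0.05$. The same formula holds for moderately unequal variances. For every variance ratio and every $q<1/2$, we find the critical proportion up to absolute constants. No result needs a minimum amount of signal or a relation between the numbers of taxa and samples.

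## 1 Background

Sequencing a microbial community reveals only the relative abundances of its taxa. A change in a few taxa therefore shifts the apparent effects of all the others by a common unknown amount, and a differential abundance method must account for this shift. DACOMP uses reference taxa [2], ANCOM-BC fits a mixture model [3], and the RDB test renormalizes iteratively, with asymptotic family-wise error control [4]. LinDA, due to Zhou et al. [1], estimates the shift by a kernel mode and then applies the Benjamini–Hochberg (BH) procedure [5].

Theorem 1 of [1] proves asymptotic FDR control for $m$ taxa and $n$ samples under ten conditions. Three of them concern us.

- Condition (vi) places the mode of the density of effect plus noise exactly at zero. If all nonzero effects are positive, as in the simulations of [1], this density has a positive derivative at zero, and the condition fails for every $n$. Zhou et al. note such a displacement for weak signals.
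- Condition (x) keeps the proportion of discoveries away from zero. It excludes the global null and every vanishing proportion of signals.
- Condition (ix) limits the growth of $m$ relative to $n$.

Estimating the shift is a case of Efron's empirical null problem [6]. Carpentier et al. [7] prove FDR bounds for a plug-in BH procedure when the effects have a known direction. For arbitrary alternatives and an unknown Gaussian null, Roquain and Verzelen [8] show that the oracle BH procedure can be mimicked when the non-null proportion is $o(1/\log m)$, and not when it is of larger order. Kotekal and Gao [9] and Wang et al. [10] give optimal estimators and confidence intervals for the null location under mean shifts. Kim et al. [11] obtain asymptotic FDR control from a consistent reconstruction of the null. These works aim to recover the null accurately, whereas LinDA's mode can remain biased in the limit. Dobriban [12] and Lei [13] study the inflation of the FDR when the nulls are instead displaced by Gaussian dependence.

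In this paper, we determine what the biased mode costs. (i) We remove Conditions (ix) and (x) from the theorem of [1]. (ii) We show that Condition (vi) can also be removed, for arbitrary effect sizes, when the proportion of differential taxa is below a positive constant. (iii) We find that constant, and the worst-case FDR above it. To our knowledge, this is the first such determination for a BH procedure centered by an inconsistent estimator.

## 2 Results

### 2.1 Worst-case FDR

Let $0<q<1/2$ be the nominal level, and let $0<\gamma<1/2$ bound the proportion of differential taxa. Put $\lambda=(1-\gamma)/\gamma$, and define $y_0,y_1>0$ by
$$
(1-\gamma)\cosh y_0+\gamma\cosh y_1=1/q,\qquad y_1=\lambda y_0. \tag{1}
$$
With equal variances, Theorem 1 below shows that the worst-case asymptotic FDR of LinDA is
$$
B(q,\gamma)=q\max\{1,(1-\gamma)\cosh y_0\}. \tag{2}
$$
This equals $q$ if and only if $\gamma\le\gamma^*(q)$, where $\gamma^*(q)$ is the unique root in $(0,1/2)$ of
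$$
\gamma\cosh\Big(\frac{1-\gamma}{\gamma}\operatorname{arccosh}\frac1{1-\gamma}\Big)=\frac1q-1. \tag{3}
$$
As $q\to0$, $\gamma^*(q)\sim2/\log^2(1/q)$. Some rounded values follow.

| $q$ | $\gamma^*(q)$ | $B(q,0.05)$ | $B(q,0.10)$ | $B(q,0.20)$ |
|---|---|---|---|---|
| 0.05 | 0.041 | 0.050 | 0.055 | 0.079 |
| 0.10 | 0.056 | 0.100 | 0.105 | 0.135 |

The mechanism behind (1) is simple. At a large threshold $t$, a small centering error $\mu$ multiplies the null rejection probability by about $\cosh(t\mu)$. To cause this error, the signals must lie about $\lambda\mu$ from the center, so their rejection probability is multiplied by about $\cosh(\lambda t\mu)$. The BH procedure stops when the average multiplier reaches $1/q$. Thus the signals that displace the mode also lower the threshold, and $t\mu$ stays bounded however large $m$ is.

### 2.2 Unequal variances

Let $\kappa\ge1$ bound the ratio of the largest to the smallest error standard deviation. Formula (2) remains exact if $\lambda\ge2\kappa$ and $y_1\tanh y_1\ge\kappa^2$. For example, at $q=0.05$ the critical proportion is exactly $\gamma^*(q)$ for variance ratios $\kappa^2\le6.8$. For any fixed $\kappa$, it is exactly $\gamma^*(q)$ for all small $q$.

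For general $q$ and $\kappa$, the critical proportion is within absolute constant factors of
$$
\omega(q,\kappa)=\min\left\{\frac1{\log^2(1/q)},\ \frac{\log(2\kappa)}{\kappa\sqrt{\log(\kappa/q)}}\right\}. \tag{4}
$$
The second term is caused by rare taxa with very small variance. They barely influence the mode, but they are sensitive to its error.

## 3 Discussion

Formula (2) can be used to calibrate LinDA. For fixed $\gamma<1/2$, $B(q,\gamma)$ is of order $q^{(1-2\gamma)/(1-\gamma)}$ as $q\to0$. With equal variances, any target can therefore be met by lowering the nominal level, and (2) gives the largest level that suffices. If at most $20\%$ of the taxa are differential and $\kappa\le2$, the nominal level $0.027$ keeps the asymptotic FDR below $0.05$.

The least favorable effects are weak and share one sign. They lead to large thresholds, so the bound may be conservative for moderate $m$. The lower bound uses only the fact that a weak common effect $a$ moves the center by $\{\gamma+o(1)\}a$. Replacing the mode by the median or the mean therefore cannot reduce the worst case below (2).

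Several limitations remain. As in [1], the errors are Gaussian and independent across taxa, the variances are independent of the effects, and the guarantees are asymptotic. We make no claim about oracle power. When $\kappa>1$ and the conditions in Section 2.2 fail, we have not found the exact worst-case FDR, and the critical proportion is determined only up to constants.

## 4 Conclusions

LinDA does not need a consistent bias estimate to control the FDR. It needs the proportion of differential taxa to be below a constant that depends only on the nominal level and the spread of the variances. This requirement cannot be removed.

## 5 Methods

### 5.1 Setup

We use the model of [1]. For taxon $i=1,\dots,m$ and sample $s=1,\dots,n$, the centered log-ratio data satisfy
$$
W_{is}=u_s(\alpha_i-\bar\alpha)+(1,\mathbf c_s^\top)(\boldsymbol\beta_i-\bar{\boldsymbol\beta})+\varepsilon_{is}-\bar\varepsilon_s,
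$$
where bars denote averages over taxa and $\mathbf c_s\in\mathbb R^d$. The null hypotheses are $\alpha_i=0$. Put $\mathbf z_s=(u_s,1,\mathbf c_s^\top)^\top$ and $\nu=n-d-2$. Let $\hat\rho$ be the $(1,1)$ entry of $(n^{-1}\sum_s\mathbf z_s\mathbf z_s^\top)^{-1}$.

### 5.2 Bias correction and testing procedure

Regress $W_{is}$ on $\mathbf z_s$ by least squares. Let $\tilde\alpha_i$ be the coefficient of $u_s$, and let $\hat\sigma_i^2$ be the residual sum of squares divided by $\nu$. LinDA takes a measurable maximizer $\hat x$ of
$$
x\mapsto\frac1{mh}\sum_{i=1}^mK\Big(\frac{x-\sqrt n\tilde\alpha_i}{h}\Big)
$$
and forms $T_i=(\sqrt n\tilde\alpha_i-\hat x)/(\sqrt{\hat\rho}\,\hat\sigma_i)$.

Let $t_k$ be the point at which the two-sided tail probability of the $t$ distribution with $\nu$ degrees of freedom equals $qk/m$. Let $R$ be the largest $k\le m$ such that at least $k$ of the $|T_i|$ are at least $t_k$, with $R=0$ if there is none. LinDA rejects the $R$ hypotheses with $|T_i|\ge t_R$. The false discovery proportion (FDP) is the number of false rejections divided by $R\vee1$, and the FDR is its expectation.

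### 5.3 Asymptotic FDR control

**Theorem 1.** *Suppose that the following conditions hold.*

*(A1) The design is independent of the effects, variances and errors. It has full column rank with probability tending to one, and $\hat\rho\to\rho\in(0,\infty)$ in probability.*

*(A2) The $\alpha_i$ are i.i.d., the $\sigma_i$ are i.i.d. in $[C_1,\kappa C_1]$ for a constant $C_1>0$, and the $\varepsilon_{is}/\sigma_i$ are i.i.d. $N(0,1)$. These three families are independent. The laws of $\alpha_i$ and $\sigma_i$ may vary with $(m,n)$.*

*(A3) $K$ is a bounded, even, upper semicontinuous probability density that is nonincreasing on $[0,\infty)$. Also $h\to0$ and $mh^2\to\infty$.*

*(A4) $m\to\infty$ and $\nu\to\infty$, at arbitrary relative rates.*

*Let $\mathrm{FDR}^*(q,\gamma,\kappa)$ be the supremum of $\limsup\mathrm{FDR}$ over all such sequences with $\mathbb P(\alpha_i\ne0)\le\gamma$. Let*
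$$
\gamma_c(q,\kappa)=\sup\{\gamma\in(0,1/2):\mathrm{FDR}^*(q,\gamma,\kappa)\le q\}.
$$

*(a) Let $0<q<1$, and let $f_n$ be the density of $\sqrt n\alpha_i+\sqrt\rho\,\varepsilon_{is}$. Assume*

*(M) for large $n$, $f_n$ is maximized at $0$, and $\liminf\{f_n(0)-\sup_{|x|>r}f_n(x)\}>0$ for every $r>0$.*

*Then $\limsup\{\mathrm{FDR}-q\,\mathbb P(\alpha_i=0)\}\le0$.*

*(b) Let $0<q,\gamma<1/2$. Then*
$$
\mathrm{FDR}^*(q,\gamma,\kappa)\ge B(q,\gamma).
$$
*Equality holds if $\kappa=1$, and also if $\lambda\ge2\kappa$ and $y_1\tanh y_1\ge\kappa^2$. In particular, $\gamma_c(q,1)=\gamma^*(q)$.*

*(c) There are absolute constants $c,C>0$ such that, for all $0<q<1/2$ and $\kappa\ge1$,*
$$
c\,\omega(q,\kappa)\le\gamma_c(q,\kappa)\le C\,\omega(q,\kappa).
$$

Conditions (A1) and (A2) follow from Conditions (i)–(v) of [1], and the bandwidth condition is their (viii). Condition (M) is their (vi), and only part (a) assumes it. The one assumption not implied by theirs is the shape of $K$, which replaces their Fourier condition (vii). It holds for the Gaussian, uniform and Epanechnikov kernels.

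## Supplementary notes: technical details

We write $\phi$ and $\bar\Phi$ for the standard normal density and upper tail. Let $Z\sim N(0,1)$ be independent of $V=(\chi^2_\nu/\nu)^{1/2}$, with $V=1$ if $\nu=\infty$. For $t>0$, put $A_t=\{|Z|\ge tV\}$, $p(t)=\mathbb P(A_t)$, and
$$
\psi_t(x)=\frac{\mathbb P(|Z+x|\ge tV)}{p(t)},\qquad M_t(x)=\mathbb E\{\cosh(xZ)\mid A_t\},\qquad \tau_t=\mathbb E(|Z|\mid A_t).
$$
For $\ell,v\ge1$, put $J_\ell(v)=\cosh(\ell\operatorname{arccosh}v)$.

**Limiting models.** Let $G$ be a law on $[-\infty,\infty]$, and let $F$ be a law on an interval $[\sigma_0,\kappa\sigma_0]$ with $\sigma_0>0$. For independent $a\sim G$ and $\sigma\sim F$, and with $\nu=\infty$, define
$$
g(x)=\mathbb E\{\sigma^{-1}\phi(x/\sigma)\},\qquad S=-g',\qquad f(x)=\mathbb Eg(x-a),\qquad \Psi_t(x)=\mathbb E\psi_t(x/\sigma).
$$
Values at $\pm\infty$ are limits. We call $(\mu,t)$ an *operating point* if $\mu$ is a global maximizer of $f$ and $\mathbb E\Psi_t(a-\mu)=1/q$.

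When $G=(1-\gamma)\delta_0+\gamma H$, write $b=a-\mu$ and let $\mathbb E_H$ denote expectation under $a\sim H$. The definition of an operating point, together with $f'(\mu)=0$ and $f(\mu)\ge f(0)$, gives
$$
(1-\gamma)\Psi_t(\mu)+\gamma\,\mathbb E_H\Psi_t(b)=1/q, \tag{S1}
$$
$$
\mathbb E_HS(b)=\lambda S(\mu), \tag{S2}
$$
$$
\mathbb E_H\{g(b)-g(b+\mu)\}\ge\lambda\{g(0)-g(\mu)\}. \tag{S3}
$$
Rescaling allows us to take $\sigma_0=1$, which we do in Lemmas S3–S5.

**Finite models.** By (A1), we may condition on the design and treat it as deterministic, with full rank and $\hat\rho\to\rho$. We index the sequence by $m$. From now on, $\sigma_i$ and $\hat\sigma_i$ stand for $\sqrt{\hat\rho}\,\sigma_i$ and $\sqrt{\hat\rho}\,\hat\sigma_i$. Put $a_i=\sqrt n\alpha_i$. Projecting onto the design and its orthogonal complement gives
$$
T_i=\frac{X_i-\hat\mu}{\hat\sigma_i},\qquad X_i=a_i+\sigma_iZ_i,\qquad \hat\sigma_i=\frac{\|\sigma_i\xi_i-\bar e\|}{\sqrt\nu},\qquad \bar e=\frac1m\sum_j\sigma_j\xi_j.
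$$
Here $Z_i\sim N(0,1)$ and $\xi_i\sim N(0,I_\nu)$ are independent of each other and of the effects and variances. Since $\sqrt n\tilde\alpha_i=X_i-\bar X$, the point $\hat\mu=\hat x+\bar X$ maximizes the kernel estimate $\hat f$ built from the $X_i$.

Let $G_m$ and $F_m$ be the laws of $a_i$ and $\sigma_i$, and let $\pi_m=G_m(\{0\})$. Every subsequence has a further subsequence along which
$$
G_m\to G\text{ weakly on }[-\infty,\infty],\qquad F_m\to F\text{ weakly},\qquad \pi_m\to\pi. \tag{S4}
$$

We state all the lemmas first.

**Lemma S1.** *Let $q<1/2$. Then $B(q,\gamma)$ is nondecreasing in $\gamma$, $y_1$ is decreasing in $\gamma$, and $y_1\tanh y_1>1$. Equation (3) has a unique root, and $B(q,\gamma)=q$ if and only if $\gamma\le\gamma^*(q)$. The product $\gamma^*(q)\log^2(1/q)$ lies between positive absolute constants and tends to $2$ as $q\to0$.*

**Lemma S2.** *For $1\le\nu\le\infty$, the following hold.*

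*(a) $\psi_t(x)=e^{-x^2/2}M_t(x)$. This function is even, at least $1$, and nondecreasing in $|x|$ and in $t$.*

*(b) $e^{-x^2/2}\cosh(\tau_tx)\le\psi_t(x)\le\cosh(\tau_tx)$.*

*(c) $J_\ell$ is increasing and convex, $M_t(\ell x)\ge J_\ell(M_t(x))$, and $wJ_\ell(v/w)\ge J_\ell(v)$ for $0<w\le1$.*

*(d) $|\tau_{t'}-\tau_t|\le\{p(t)/p(t')\}^{1/2}$ for $t'\ge t$. Also $\tau_t\to\infty$ when $t,\nu\to\infty$.*

**Lemma S3.** *Let $\mu>0$ and $D\ge2$ satisfy $D\{g(0)-g(\mu)\}\le\sup_b\{g(b)-g(b+\mu)\}$. Then $\mu\le2\kappa/D$. If $D\ge6$, then also $\mathbb E\min(1,\mu^2/\sigma^2)\le72/D^2$.*

**Lemma S4.** *Let $0<q,\gamma<1/2$. Under either equality condition of Theorem 1(b), every operating point satisfies $\Psi_t(\mu)\le\cosh y_0$.*

**Lemma S5.** *There is an absolute $c>0$ such that, if $q<1/2$ and $0<\gamma\le c\,\omega(q,\kappa)$, every operating point satisfies $\Psi_t(\mu)\le1+\gamma$.*

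**Lemma S6.** *Assume (A1)–(A4), (S4), and either (M) or $\pi>1/2$. If $G\ne\delta_0$, the distance from the FDP to the set*
$$
\{q\pi\Psi_t(\mu):(\mu,t)\text{ is an operating point}\}
$$
*tends to zero in probability. Under (M), every operating point has $\mu=0$.*

**Lemma S7.** *Assume (A1)–(A4), (S4), and $G=\delta_0$. Under (M), $\limsup\mathrm{FDR}\le q\pi$. If $\pi>1/2$ and $q<1/2$, then $\limsup\mathrm{FDR}\le B(q,1-\pi)$, where $B(q,0)=q$.*

### Proof of Lemma S1

For $N\ge1$, put $y=\operatorname{arccosh}\{N/(1-\gamma)\}$ and $\Theta_N(\gamma)=\gamma\cosh(\lambda y)$. Differentiation gives
$$
\gamma\frac{d}{d\gamma}\log\Theta_N=1-\tanh(\lambda y)\,(y/\gamma-\coth y).
$$
We have $\gamma\le1-\operatorname{sech}y=\tanh y\tanh(y/2)<(y/2)\tanh y$. Hence $y/\gamma-\coth y>\coth y$, and $\Theta_N$ is strictly decreasing because $\lambda\ge1$.

By (1), $B(q,\gamma)\le qN$ if and only if $N+\Theta_N(\gamma)\ge1/q$. This proves that $B$ is monotone. The claims about $\gamma^*$ follow by taking $N=1$, since $\Theta_1$ is continuous, $\Theta_1(1/2)=1$, and $\log\Theta_1(\gamma)\sim\sqrt{2/\gamma}$ as $\gamma\to0$.

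For fixed $y_1$, the expression $(1-\gamma)\cosh(y_1/\lambda)+\gamma\cosh y_1$ has a positive derivative in $\gamma$. So the solution $y_1$ of (1) decreases in $\gamma$. Finally, $\cosh y_1\ge1/q>2$, which gives $y_1\tanh y_1>1$. ∎

### Proof of Lemma S2

(a) The identity follows from the Gaussian likelihood ratio and the symmetry of $A_t$. Monotonicity in $|x|$ holds conditionally on $V$. Monotonicity in $t$ is immediate if $\nu=\infty$. Otherwise put $T=Z/V$. Then $|Z|=\varrho|T|/\sqrt{\nu+T^2}$, where $\varrho^2=Z^2+\nu V^2$ is independent of $T$. Thus $\mathbb E\{\cosh(xZ)\mid T\}$ is nondecreasing in $|T|$, and $M_t(x)$ is nondecreasing in $t$.

(b) The lower bound is Jensen's inequality. Given $A_t$, the density of $|Z|$ is proportional to $\phi(z)\mathbb P(V\le z/t)$ on $z>0$. The second factor is log-concave, because $V$ is constant or has a log-concave density. By the Brascamp–Lieb inequality [14], a density proportional to $\phi$ times a log-concave function has variance at most $1$. This applies to every exponential tilt of the conditional law. Its cumulant generating function therefore has second derivative at most $1$, so
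$$
\mathbb E(e^{x|Z|}\mid A_t)\le e^{x\tau_t+x^2/2}\qquad(x\in\mathbb R).
$$
Averaging over $\pm x$ gives the upper bound.

(c) Both $J_\ell'(\cosh\theta)=\ell\sinh(\ell\theta)/\sinh\theta$ and $J_\ell(\cosh\theta)/\cosh\theta$ are positive and nondecreasing in $\theta>0$. The claims follow from these facts and Jensen's inequality.

(d) The first claim follows from $A_{t'}\subset A_t$, the variance bound in (b), and the Cauchy–Schwarz inequality. For the second, a change of variable in the $\chi_\nu$ density gives $\mathbb P(V\le r)\le2^{-\nu}e^{3\nu r^2/2}\,\mathbb P(V\le2r)$. Hence, for fixed $z>0$,
$$
\mathbb P(|Z|\le z\mid A_t)\le\frac{\mathbb P(V\le z/t)}{2\bar\Phi(2z)\,\mathbb P(V\le2z/t)}\to0.\qquad ∎
$$

### Proof of Lemma S3

Put $x=\mu/\sigma$. The function $e^{-z^2/2}$ takes values in $[0,1]$ and has Lipschitz constant $e^{-1/2}<2/3$. Multiplying the hypothesis by $\sqrt{2\pi}\mu$ therefore gives
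$$
D\,\mathbb E\{x(1-e^{-x^2/2})\}\le\mathbb E\{x\min(1,e^{-1/2}x)\}. \tag{S5}
$$
Also $1-e^{-x^2/2}\ge x^2/(2+x^2)\ge\frac13\min(x^2,x,2)$.

If $\mu>2\kappa/D$, then $x>2/D$ almost surely, and
$$
D(1-e^{-x^2/2})\ge\tfrac23\min(x,2)>\min(1,e^{-1/2}x).
$$
This contradicts (S5).

Now let $D\ge6$, and put $I_2=\mathbb E\{x\min(1,x)\}$ and $I_3=\mathbb E\{x\min(1,x^2)\}$. By (S5), $DI_3\le3I_2$. Splitting at $x=6/D$ gives $I_2\le36/D^2+DI_3/6$. Thus $I_2\le72/D^2$, and $\min(1,x^2)\le x\min(1,x)$ finishes the proof. ∎

### Proof of Lemma S4

Suppose that $\Psi_t(\mu)>\cosh y_0$. By symmetry we may take $\mu>0$. We show that $\mathbb E_H\Psi_t(b)\ge\cosh y_1$, which contradicts (1) and (S1).

**Case 1: $\kappa=1$.** Put $w=e^{-\mu^2/2}$ and $r=\mathbb E_He^{-b^2/2}$. Equation (S2) reads $\mathbb E_H(be^{-b^2/2})=\lambda\mu w$, so $r>0$. Reweight the law of $b$ by $e^{-b^2/2}/r$. The reweighted law has mean $\bar b=\lambda\mu w/r$, and Jensen's inequality gives $re^{\bar b^2/2}\le1$.

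We compare $f$ at $\mu$ and at $\bar b$. This is the reflection that is extremal in the Kearns–Saul inequality [15]. Jensen's inequality under the reweighted law gives
$$
\mathbb E_He^{-(b+\mu-\bar b)^2/2}\ge re^{(\bar b^2-\mu^2)/2}.
$$
Therefore
$$
0\ge\sqrt{2\pi}\{f(\bar b)-f(\mu)\}\ge(e^{-\bar b^2/2}-w)(1-\gamma-\gamma re^{\bar b^2/2}).
$$
The last factor is at least $1-2\gamma>0$. It follows that $r\le e^{-\bar b^2/2}\le w$.

Define $y\ge y_0$ by $\cosh y=M_t(\mu)=\psi_t(\mu)/w$. Convexity of $M_t$ and Lemma S2(c) give
$$
\mathbb E_H\psi_t(b)\ge rM_t(\bar b)\ge r\cosh(\lambda wy/r).
$$
The right side is nonincreasing in $r\in(0,w]$, because its argument $z=\lambda wy/r$ is at least $y_1$ and so satisfies $z\tanh z>1$. It is therefore at least
$$
w\cosh(\lambda y)=wJ_\lambda(\psi_t(\mu)/w)\ge J_\lambda(\psi_t(\mu))\ge\cosh y_1.
$$

**Case 2: $\lambda\ge2\kappa$ and $y_1\tanh y_1\ge\kappa^2$.** By (S3) and Lemma S3, $\mu\le1$. Put $v=y_0S(b)/S(\mu)$, so that $\mathbb E_Hv=y_1$ by (S2). It suffices to prove, for every $b$, that
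$$
\Psi_t(b)\ge\cosh y_1+(v-y_1)\sinh y_1. \tag{S6}
$$

The function $S$ is nonpositive on $[-\infty,0]$, increases on $[0,1]$, and vanishes at $\infty$. So if $b\le\mu$ or $b=\infty$, then $v\le y_0\le y_1/2$. The right side of (S6) is then at most $1$, because $\tanh(y_1/2)\le y_1/2$. This proves (S6) for such $b$.

Let $\mu<b<\infty$, and put $\ell=b/\mu$ and $\zeta=\exp\{-(b^2-\mu^2)/(2\kappa^2)\}$. For $\sigma\in[1,\kappa]$,
$$
\zeta^{\kappa^2}\le e^{-(b^2-\mu^2)/(2\sigma^2)}\le\zeta.
$$
The upper bound gives $v\le\ell\zeta y_0$. The lower bound and Lemma S2(a),(c) give $\psi_t(b/\sigma)\ge\zeta^{\kappa^2}J_\ell(\psi_t(\mu/\sigma))$. Averaging over $\sigma$ and using the convexity of $J_\ell$, we obtain
$$
\Psi_t(b)\ge\zeta^{\kappa^2}\cosh(\ell y_0)\ge\zeta^{\kappa^2}\cosh(v/\zeta)\ge\inf_{z\ge v}(v/z)^{\kappa^2}\cosh z=:\Lambda(v).
$$
Let $z_0>0$ solve $z_0\tanh z_0=\kappa^2$. Then $\Lambda(v)=(v/z_0)^{\kappa^2}\cosh z_0$ for $v\le z_0$, and $\Lambda(v)=\cosh v$ for $v\ge z_0$. Both pieces are convex, and their derivatives agree at $z_0$. Thus $\Lambda$ is convex. Since $y_1\ge z_0$, its tangent at $y_1$ is the right side of (S6). ∎

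### Proof of Lemma S5

We may take $\mu>0$. Put
$$
\Delta(b)=\frac{g(b)-g(b+\mu)}{g(0)-g(\mu)}.
$$
By (S3), $\mathbb E_H\{\Delta\,\mathbb I(\Delta\ge\lambda/2)\}\ge\lambda/2$. By (S1), $\mathbb E_H\Psi_t(b)\le1/(q\gamma)$. Hence there is a finite $b$ with
$$
D:=\Delta(b)\ge\frac\lambda2\ge\frac1{4\gamma},\qquad \Psi_t(b)\le\frac{2D}{q\gamma\lambda}\le\frac{4D}q.
$$
The function $z\mapsto g(\sqrt z)$ is convex and decreasing, so $\Delta(b)\le\Delta(|b|)\le2|b|/\mu+1$. As $D\ge2$ for small $c$, this gives $|b|\ge D\mu/4$. Therefore
$$
\Psi_t(D\mu/4)\le4D/q. \tag{S7}
$$

Put $L=\log(D/q)$ and fix a small absolute constant $\eta>0$. If $c$ is small enough, then
$$
D\ge1/\eta,\qquad L^2\le\eta D,\qquad \kappa\sqrt L\le\eta D\log D. \tag{S8}
$$
The first two inequalities follow from $D\ge\log^2(1/q)/(4c)$. For the third, put $D_0=\kappa\sqrt{\log(\kappa/q)}/\log(2\kappa)$. Then $D\ge D_0/(4c)$ and $D_0\ge\sqrt\kappa$, so $\log(2\kappa)\le2\log D$. If $D\le\kappa^2$, then $L\le2\log(\kappa/q)$, and
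$$
\kappa\sqrt L\le\sqrt2\,D_0\log(2\kappa)\le12cD\log D.
$$
If $D>\kappa^2$, then $\kappa\sqrt L\le D^{3/4}$. This proves (S8).

Write $x=\mu/\sigma$ and $\tau=\tau_t$. Lemma S3 and (S8) give
$$
x\le2\eta\log D/\sqrt L\le2\eta\sqrt L.
$$
By Lemma S2(b), it suffices to show that $\mathbb E\cosh(\tau x)-1\le1/(4D)$, since $1/(4D)\le\gamma$.

Suppose first that $\tau^2\le100L$. Then $\tau x\le\frac14\log D$. We use $\cosh z-1\le\min(1,z^2)e^z$ for $z\ge0$, together with Lemma S3, to get
$$
\mathbb E\cosh(\tau x)-1\le100LD^{1/4}\cdot72/D^2\le1/(4D).
$$

Suppose next that $\tau^2>100L$. If $\tau x\le1/(3\sqrt D)$, then $\cosh(\tau x)-1\le1/(9D)$. Otherwise put $x'=\min(Dx/4,\tau)$. For small $\eta$, we have $x'\ge4x$ and $\tau x'\ge\min(\sqrt D/12,100L)=100L$. By Lemma S2(a),(b),
$$
\psi_t(Dx/4)\ge\psi_t(x')\ge\tfrac12e^{\tau x'/2}\ge\tfrac12e^{25L}\cosh(\tau x).
$$
Combining the two ranges of $x$ with (S7) gives
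$$
\mathbb E\cosh(\tau x)-1\le\frac1{9D}+2\Big(\frac qD\Big)^{25}\frac{4D}q\le\frac1{4D}.\qquad ∎
$$

### Proof of Lemma S6

We first bound the error of the kernel estimate. Let $P$ be the law of $X_i$ and $P_m$ the empirical law. Apply Bernstein's inequality to the intervals whose endpoints are $j/m$-quantiles of $P$, and sandwich any other interval between two of these. With probability tending to one, every interval $I$ satisfies
$$
|P_m(I)-P(I)|\le C\{\sqrt{P(I)\log m/m}+\log m/m\}.
$$
Write $K(x)=\int_0^{K(0)}\mathbb I\{K(x)>z\}\,dz$. The level sets are intervals whose lengths integrate to $1$, and $P$ has a uniformly bounded density. With $\bar f_m=\mathbb E\hat f$, it follows that
$$
\sup_x|\hat f(x)-\bar f_m(x)|=O_{\mathbb P}\big(\sqrt{\log m/(mh)}\big)=O_{\mathbb P}(m^{-1/4}\sqrt{\log m}). \tag{S9}
$$

Let $\bar g_m$ be the density of $\sigma_iZ_i$ convolved with $h^{-1}K(\cdot/h)$. Then $\bar g_m\to g$ uniformly, together with each derivative. Hence $\bar f_m=G_m*\bar g_m\to f$ locally uniformly.

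If $\pi>1/2$, then $\bar f_m(x)\le\pi g(x)+(1-\pi)g(0)+o(1)$ uniformly in $x$, while $\bar f_m(0)\ge\pi g(0)-o(1)$. So $\hat\mu$ is tight. Under (M), $\sup_x|\bar f_m-f_n|\to0$. Then $\hat\mu\to0$ in probability, and $0$ is the only maximizer of $f$. In either case, the set $\mathcal M$ of maximizers of $f$ is nonempty and compact, and the distance from $\hat\mu$ to $\mathcal M$ tends to zero in probability.

The remainder is the usual empirical distribution argument [1, 16]. Put $Q(x,t)=\mathbb E\Psi_t(a-x)$. Each $\hat\sigma_i-\sigma_i$ tends to zero in probability. Therefore, in probability,
$$
\frac1m\sum_i\mathbb I(|X_i-x|\ge t\hat\sigma_i)\to2\bar\Phi(t)Q(x,t),
$$
and the same sum over null taxa tends to $2\bar\Phi(t)\pi\Psi_t(x)$. The convergence is uniform on compact sets of $(x,t)$ with $t>0$, because each one-sided count is monotone in both variables and has a continuous limit.

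For $\mu\in\mathcal M$ we have $G\ne\delta_\mu$, so $Q(\mu,t)$ increases to infinity with $t$. By compactness, some $\bar t$ satisfies $Q(\mu,\bar t)>2/q$ for all $\mu\in\mathcal M$. Hence, with probability tending to one, $R>0$ and $t_m\le t_R\le\bar t$. Also $t_m$ is bounded away from zero.

Exactly $R=mp(t_R)/q$ statistics reach $t_R$. Consequently
$$
Q(\hat\mu,t_R)=1/q+o_{\mathbb P}(1),\qquad \mathrm{FDP}=q\pi\Psi_{t_R}(\hat\mu)+o_{\mathbb P}(1).
$$
Continuity and compactness complete the proof. ∎

### Proof of Lemma S7

Here $\psi_t$, $p(t)$ and $\tau_t$ use the actual degrees of freedom $\nu$. We take $a\sim G_m$ and $\sigma\sim F_m$ when defining $\Psi_t$ and expectations. Let $N^*=\pi$ for the first assertion and $N^*=B(q,1-\pi)/q$ for the second. We must show that $\limsup\mathrm{FDR}\le qN^*$, and we may pass to subsequences freely.

Since $G=\delta_0$, $\bar f_m$ and its derivatives converge uniformly to $g$ and its derivatives. Also $g''(0)<0$. For large $m$, $\bar f_m$ therefore has a unique maximizer $\mu_m\to0$, and
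$$
\bar f_m(x)\le\bar f_m(\mu_m)-c\min\{1,(x-\mu_m)^2\}.
$$
By (S9),
$$
|\hat\mu-\mu_m|=O_{\mathbb P}(m^{-1/8}\log^{1/4}m). \tag{S10}
$$

**Step 1: the centering error.** We claim that, for any deterministic sequence $t\to\infty$,
$$
\limsup\mathbb E\Psi_t(a-\mu_m)\le1/q\quad\Longrightarrow\quad\limsup\pi_m\mathbb E\cosh(\tau_t\mu_m/\sigma)\le N^*. \tag{S11}
$$
Put $\tau=\tau_t$, which tends to infinity, and $U=\tau(a-\mu_m)$. By Lemma S2(a),(b),
$$
\Psi_t(a-\mu_m)\ge c\cosh\{c\min(|U|,\tau)\}.
$$
Hence $U$ is tight and $\min(|U|,\tau)$ is uniformly integrable. Pass to a weak limit $U_\infty$. Lemma S2(b) and Fatou's lemma give $\mathbb E\cosh(U_\infty/\sigma)\le1/q$, where $\sigma\sim F$ is independent of $U_\infty$.

Put $S_m=-\bar g_m'$ and $c_0=-g''(0)>0$. Then $\tau S_m(z/\tau)\to c_0z$ locally uniformly, and $|\tau S_m(z/\tau)|\le C\min(|z|,\tau)$. The equation $\bar f_m'(\mu_m)=0$ says that $\mathbb ES_m(U/\tau)=0$. By uniform integrability, $\mathbb EU_\infty=0$.

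Assume (M), and let $S_m^\circ$ be minus the derivative of the density of $\sqrt\rho\,\varepsilon_{is}$. Then $f_n'(0)=0$ gives $\mathbb ES_m^\circ(a)=0$. The same uniform integrability yields
$$
\tau S_m^\circ(\mu_m)=-\tau\,\mathbb E\{S_m^\circ(\mu_m+U/\tau)-S_m^\circ(\mu_m)\}\to-c_0\mathbb EU_\infty=0.
$$
Since $S_m^\circ(\mu_m)=\{c_0+o(1)\}\mu_m$, we get $\tau\mu_m\to0$. This proves (S11) under (M).

Assume instead that $\pi>1/2$. Tightness of $U$ makes $\tau\mu_m$ bounded, so we may assume $\tau\mu_m\to v$. The law of $U_\infty$ has the form $\pi\delta_{-v}+(1-\pi)H'$. If $\pi=1$, then $v=0$ and (S11) holds. Otherwise $H'$ has mean $\lambda'v$, where $\lambda'=\pi/(1-\pi)>1$. Define $y\ge0$ by $\cosh y=\mathbb E\cosh(v/\sigma)$. Jensen's inequality, first for $\cosh$ and then for $J_{\lambda'}$, gives
$$
1/q\ge\pi\cosh y+(1-\pi)\cosh(\lambda'y).
$$
By (1) and (2), $\pi\cosh y\le N^*$. This proves (S11).

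**Step 2: comparison with independent statistics.** Put
$$
\tilde\sigma_i=\sigma_i\|\xi_i\|/\sqrt\nu,\qquad D_{ik}=|X_i-\mu_m|-t_k\tilde\sigma_i,
$$
$$
Q_k=\mathbb E\Psi_{t_k}(a-\mu_m),\qquad N_k=\pi_m\Psi_{t_k}(\mu_m).
$$
The vectors $(a_i,D_{i1},\dots,D_{im})$ are i.i.d. over $i$, and
$$
\mathbb P(D_{ik}\ge0)=qkQ_k/m,\qquad \mathbb P(a_i=0,\,D_{ik}\ge0)=qkN_k/m.
$$
Moreover $Q_k\ge\max(1,N_k)$, $Q_k$ is nonincreasing in $k$, and $kQ_k$ is nondecreasing in $k$.

We have $\max_i|\hat\sigma_i-\tilde\sigma_i|\le\|\bar e\|/\sqrt\nu=O_{\mathbb P}(m^{-1/2})$. Also $t_1=O(m^{1/4})$, because the fourth moment of the $t$ distribution is bounded for $\nu\ge5$. Put $\delta=m^{-1/9}$. By (S10), with probability tending to one and for all $i$ and $k$,
$$
D_{ik}>\delta\ \Longrightarrow\ |T_i|\ge t_k\ \Longrightarrow\ D_{ik}\ge-\delta. \tag{S12}
$$

Conditionally on $(a_i,\sigma_i,\tilde\sigma_i)$, the variable $X_i$ is Gaussian with standard deviation bounded below. Treat its two tails separately. For $z\le3\sqrt{\log m}$ use $\phi(z)/\bar\Phi(z)\le1+\max(z,0)$, and for larger $z$ use the Gaussian tail bound. For large $m$, this gives
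$$
\mathbb P(|D_{ik}|\le\delta\mid a_i)\le m^{-1/10}\,\mathbb P(D_{ik}\ge0\mid a_i)+m^{-2}. \tag{S13}
$$

Let $n_k$ count the taxa with $|T_i|\ge t_k$, and let $n_k^0$ count the null taxa among them. By (S12) and (S13), with probability tending to one, $n_k$ lies between two binomial counts with means $\{1+o(1)\}qkQ_k$, uniformly in $k$. Likewise $n_k^0$ lies below a binomial count with mean $qkN_k+o(qkQ_k)$. For fixed $\eta\in(0,1)$, Bernstein's inequality bounds the probability of a deviation of $\eta qkQ_k/2$ in any one of these counts by $2e^{-c\eta^2qk}$. A union bound gives
$$
\lim_{k_0\to\infty}\limsup_m\mathbb P\big\{\exists k\ge k_0:\ |n_k-qkQ_k|>\eta qkQ_k\ \text{ or }\ n_k^0>qkN_k+\eta qkQ_k\big\}=0. \tag{S14}
$$
For each fixed $\theta\in(0,1)$, we have $Q_{\lceil\theta m\rceil}\to1<1/q$. Hence (S14) implies $R=o_{\mathbb P}(m)$.

**Step 3: the number of rejections.** By a diagonal argument, assume that $Q_k\to Q_k^\infty\in[1,\infty]$ for every fixed $k$. There are two cases.

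*First suppose that $Q_k^\infty\ge1/q$ for every $k$.* We show that $R\to\infty$ in probability. If some $Q_k^\infty$ is infinite, so are all later ones, and the claim follows from (S12) and (S13). Otherwise the counts $\#\{i:D_{ik}>\delta\}$, for finitely many $k$, converge jointly in law to $\Pi(qkQ_k^\infty)$, where $\Pi$ is a unit-rate Poisson process. Almost surely, $\Pi(k)\ge k$ for infinitely many integers $k$, because the random walk $\Pi(k)-k$ is recurrent. Since $qkQ_k^\infty\ge k$, the claim follows.

Now $n_R=R$, so (S14) gives
$$
Q_R=1/q+o_{\mathbb P}(1),\qquad \mathrm{FDP}\le qN_R+o_{\mathbb P}(1).
$$
Also $t_R\to\infty$ in probability. As (S11) holds along every deterministic sequence, it and Lemma S2(b) give $N_R\le N^*+o_{\mathbb P}(1)$. The FDP is bounded, so $\limsup\mathrm{FDR}\le qN^*$.

*Next suppose that $Q_{k_1}^\infty<1/q$ for some $k_1$.* The monotonicity of $Q_k$ and (S14) show that $R$ is tight. Apply (S11) with $t=t_{k_1}$. For fixed $k$, Lemma S2(d) gives $\tau_{t_k}-\tau_{t_{k_1}}=O(1)$, and $\mu_m\to0$. Therefore $\limsup N_k\le N^*$ for every fixed $k$.

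Fix $L\ge k_1$. The numbers $kQ_k$, $k\le L$, are bounded. By (S13), with probability tending to one, no $D_{ik}$ with $k\le L$ lies in $[-\delta,\delta]$. Let $\tilde R$ be the largest $k\le L$ such that $\#\{i:D_{ik}\ge0\}\ge k$, with $\tilde R=0$ if there is none. Let $\tilde V$ count the null taxa with $D_{i\tilde R}\ge0$, with $\tilde V=0$ if $\tilde R=0$. On $\{R\le L\}$, apart from an event of vanishing probability, $\mathrm{FDP}=\tilde V/(\tilde R\vee1)$.

We finish with the standard leave-one-out argument [17]. Let $\tilde R^{(i)}$ be the value of $\tilde R$ when taxon $i$ is counted at every threshold. It is independent of taxon $i$, and its law does not depend on $i$. On $\{D_{ik}\ge0\}$, the events $\{\tilde R=k\}$ and $\{\tilde R^{(i)}=k\}$ coincide. Thus
$$
\mathbb E\frac{\tilde V}{\tilde R\vee1}=\sum_{i=1}^m\sum_{k\le L}\frac1k\cdot\frac{qkN_k}m\,\mathbb P(\tilde R^{(i)}=k)\le q\max_{k\le L}N_k.
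$$
It follows that $\limsup\mathrm{FDR}\le qN^*+\limsup\mathbb P(R>L)$. Letting $L\to\infty$ completes the proof. ∎

### Proof of Theorem 1

For upper bounds on the FDR, it suffices to consider subsequences satisfying (S4).

**Part (a).** If $G\ne\delta_0$, Lemma S6 gives $\mathrm{FDP}\to q\pi$ in probability. If $G=\delta_0$, Lemma S7 applies.

**Part (b), upper bound.** Put $\gamma'=1-\pi\le\gamma$. If $G=\delta_0$, Lemmas S7 and S1 give the bound $B(q,\gamma')\le B(q,\gamma)$. Otherwise $\gamma'>0$ and $G=(1-\gamma')\delta_0+\gamma'H$ for some law $H$. By Lemma S1, the equality conditions persist when $\gamma$ is replaced by $\gamma'$. Lemmas S4 and S6 then give the same bound.

**Part (b), lower bound.** Take equal variances, scaled so that $F=\delta_1$. Let $G_m=(1-\gamma)\delta_0+\gamma\delta_a$ for a fixed $a>0$. Every operating point has $0<\mu<a$. As $a\downarrow0$, (S2) gives $(a-\mu)/\mu\to\lambda$. By Lemma S2(b), equation (S1) becomes
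$$
(1-\gamma)\cosh(\tau_t\mu)+\gamma\cosh\{\tau_t(a-\mu)\}=1/q+o(1).
$$
Thus $\tau_t\mu\to y_0$ and $\psi_t(\mu)\to\cosh y_0$. Apply Lemma S6 for each $a$ and then let $a\downarrow0$. This yields
$$
\mathrm{FDR}^*(q,\gamma,\kappa)\ge q(1-\gamma)\cosh y_0.
$$
The same construction with a proportion $\gamma'\downarrow0$ yields $\mathrm{FDR}^*(q,\gamma,\kappa)\ge q$. Together these give the lower bound $B(q,\gamma)$. By Lemma S1, $\gamma_c(q,\kappa)\le\gamma^*(q)$ for all $\kappa$, with equality when $\kappa=1$.

**Part (c), lower bound.** Choose $c$ so that Lemma S5 applies and $c\,\omega(q,\kappa)\le\gamma^*(q)$. This is possible by Lemma S1. Let $\gamma\le c\,\omega(q,\kappa)$ and $\gamma'=1-\pi\le\gamma$. If $G=\delta_0$, Lemma S7 gives $\limsup\mathrm{FDR}\le q$. Otherwise Lemmas S5 and S6 give
$$
\limsup\mathrm{FDR}\le q(1-\gamma')(1+\gamma')\le q.
$$

**Part (c), upper bound.** We already know that $\gamma_c\le\gamma^*(q)\le C/\log^2(1/q)$. Let $\omega_2$ be the second term in (4), and let $\kappa_0$ be a large absolute constant. If $\kappa\le\kappa_0$ or $\log(1/q)>\kappa$, then $\omega_2\log^2(1/q)$ is bounded below by a positive absolute constant, and the claim follows.

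It remains to treat $\kappa>\kappa_0$ and $\log(1/q)\le\kappa$. All estimates below are uniform in such $q$ as $\kappa\to\infty$. Take
$$
\gamma=24\,\omega_2,\qquad G=(1-\gamma)\delta_0+\gamma\delta_1,\qquad F=(1-\kappa^{-5})\delta_1+\kappa^{-5}\delta_{1/\kappa}.
$$
For large $\kappa_0$, we have $\kappa^{-3/2}\le\gamma\le\kappa^{-2/3}$.

The density $f$ is uniformly within $\kappa^{-4}$ of $(1-\gamma)\phi(x)+\gamma\phi(x-1)$. The latter has a unique maximizer at $\{e^{-1/2}+o(1)\}\gamma$, and its second derivative near that point is negative and bounded away from zero. Every maximizer $\mu$ of $f$ is therefore within $O(\kappa^{-2})$ of that point. In particular, $\gamma/2\le\mu\le\gamma$.

Define $t_0$ by $2\bar\Phi(t_0)=q\kappa^{-11/2}$. Put $L=\log(\kappa^{11/2}/q)$, and let $\tau=\tau_{t_0}$ with $\nu=\infty$. Then $\tau^2=\{2+o(1)\}L$. Let $(\mu,t)$ be any operating point, and put $N=(1-\gamma)\Psi_t(\mu)$.

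If $t\le t_0$, then Lemma S2 and the bound $\tau\le L/11$ give
$$
\gamma\Psi_t(1-\mu)\le\gamma\Big\{e^\tau+\frac{\kappa^{-5}}{2\bar\Phi(t_0)}\Big\}\le\frac{2\kappa^{-1/6}}q.
$$
By (S1), $N\ge(1-2\kappa^{-1/6})/q\ge3/2$.

If $t>t_0$, keep only the taxa with small variance. Lemma S2 gives
$$
N\ge\tfrac12\kappa^{-5}\psi_{t_0}(\kappa\mu)\ge\tfrac14\kappa^{-5}\exp\{\tfrac12\tau\min(\kappa\mu,\tau)\}.
$$
Here $\tau^2/2\ge5.4\log\kappa$. Also $\tau\kappa\mu/2\ge\sqrt{\log(\kappa/q)}\,\kappa\gamma/4=6\log(2\kappa)$. Hence $N\ge\kappa^{0.4}/4\ge3/2$.

By Lemma S6, this model has $\liminf\mathrm{FDR}\ge3q/2$. Thus $\gamma_c\le\min\{\gamma^*(q),24\,\omega_2\}\le C\,\omega(q,\kappa)$. ∎
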